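\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\Px}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HN}{(\mathcal{H}_N)}
\newcommand{\Ext}{\mathsf{H}}
\newcommand{\Dup}{\mathcal{D}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\bT}{\bar T}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\title{\bf Exact Calibration of a Local Volatility\\ to American Put Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupire's formula turns any regular arbitrage-free surface of European prices into a local volatility model. This paper asks whether American Put prices with finite maturities can be calibrated as well. We derive a forward equation for these prices, which differs from Dupire's by a term carried by the exercise boundary, and we prove that this term is Lipschitz continuous in the volatility. We deduce an existence theorem. Suppose that the dividend rate is smaller than the interest rate $r$, and that the prices on a compact window of strikes and maturities pass Dupire's test when read as European ones. If $r\sqrt{T}$ is small enough, they are exactly the American prices of a local volatility model, which is the limit of a geometrically convergent iteration. We also prove that there is no unconditional existence theorem: for every $r>0$, there are four arbitrage-free out-of-the-money Put prices that no local volatility model reproduces, even approximately.
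\end{abstract}

\section*{Introduction}

Consider a stock with local volatility $\sigma(t,x)$, interest rate $r$ and dividend rate $\delta$:
\begin{equation}\label{sde}
dS_t=(r-\delta)S_t\,dt+\sigma(t,S_t)S_t\,dW_t,\qquad S_0=x_0 .
\end{equation}
The European Put price $p_\sigma(T,K)=\E[e^{-rT}(K-S_T)^+]$ satisfies Dupire's equation \cite{Du}
\begin{equation}\label{dupire}
\Dup_\sigma p_\sigma=0,\qquad
\Dup_\sigma=\partial_T-\tfrac12\sigma^2(T,K)K^2\partial^2_{KK}+(r-\delta)K\partial_K+\delta .
\end{equation}
This equation can be solved for $\sigma$. Any regular surface of European prices that is free of arbitrage therefore comes from a model \eqref{sde}. In particular, by Gy\"ongy's theorem \cite{Gy}, a stochastic volatility can be replaced by a local one without changing these prices. Options on single stocks, however, are mostly American, and the market quotes
\[
P_\sigma(T,K)=\sup_{\tau\le T}\E\big[e^{-r\tau}(K-S_\tau)^+\big].
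\]
Our subject is the corresponding existence problem: given a surface $A(T,K)$, is there a function $\sigma$ such that $P_\sigma=A$?

For perpetual options and time-homogeneous volatilities, Alfonsi and Jourdain \cite{AJ} solved this problem through a Call-Put duality, which provides a differential equation in the strike. Their results were extended to other payoffs in \cite{AJ2}, and to irregular prices by Ekstr\"om and Hobson \cite{EH}. The method rests on a product form of the price which, as noted in \cite{AJ}, is lost when the maturity is finite. For finite maturities, Carr and Hirsa \cite{CH} obtained a forward equation by exploiting homogeneity in the spot and the strike, which a local volatility destroys. The calibration of \eqref{sde} has been approached by regularized least squares \cite{Ac,AIP} and by short-maturity expansions \cite{DH}. Practitioners usually convert the quotes into pseudo-European prices, with an error that is studied numerically in \cite{Bu}. These methods produce approximate fits. It is also known that models with the same European prices may have different American prices \cite{HN,RFS}, but this does not tell whether some other local volatility fits the latter. We know of no earlier result on the exact solvability of $P_\sigma=A$ for a surface of finite maturities.

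We give a positive and a negative answer. The problem is solvable when $r\sqrt T$ is small compared with the regularity of the data (Theorem \ref{main}). It is not solvable in general, even for the prices of a two-regime stochastic volatility model (Theorem \ref{nogo}).

The first part of the paper gathers estimates on the Put price, and the second one fixes the scales at which we work. The third part shows that the exercise boundary is regular and is a Lipschitz function of the volatility, with constants that are controlled up to the maturity and as $r\to0$.\\
In the fourth part, we prove the forward equation
\[
\partial_TP_\sigma=\tfrac12\sigma^2(T,K)K^2\big(\partial^2_{KK}P_\sigma-B_\sigma\big).
\]
The term $B_\sigma$ is an expectation along the exercise boundary, in which the dual volatility of \cite{AJ} reappears. We then prove the central estimate of the paper: $B_\sigma$ is as regular as $\sigma$, although it is a part of a second derivative of the price.\\
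The fifth part deduces the existence theorem, the calibration procedure, and an American version of Gy\"ongy's theorem for mixtures when the rates are small.\\
The last part, which can be read independently, contains the counterexample.

\section{American put pricing with a finite maturity}

We fix $N\ge2$ and a horizon $\bT\le N$. Except in Section \ref{Sec_nogo}, we assume that
\[
0<r\le N,\qquad 0\le\delta\le(1-1/N)\,r .
\]
We set $Y=\log S$ and $a(t,y)=\frac12\sigma^2(t,e^y)$. It is convenient to define $a$ for negative times too.

\medskip
{\bf Hypothesis $\HN$:} {\em the function $a$ maps $\R^2$ into $[1/N,N]$, and}
\[
|a(t,y)-a(t',y')|\le N\Big(\frac{|t-t'|}{\bT}+\frac{|y-y'|}{\sqrt{\bT}}\Big).
\]
We call $\sigma$ {\em smooth} if, moreover, all the derivatives of $a$ are bounded. Volatilities are smooth in Sections 1 to 4, but the positive constants $c$ and $C$ depend only on $N$.

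The option has maturity $T$ and strike $K=e^k$. We always write $s=T-t$, and we consider only $s\le3\bT$. A change of currency unit translates $a$, so we may assume that $K\in[1/2,2]$. Let
\[
\Gamma=\partial^2_{yy}-\partial_y,\qquad L=\partial_t+a\Gamma+(r-\delta)\partial_y-r .
\]
With $z=(y-y')/\sqrt s$, the transition density $\pi$ of $Y$ satisfies \cite{Ar,Fr}
\begin{equation}\label{gauss}
\pi(t,y;T,y')\ge cs^{-1/2}e^{-Cz^2},\qquad
|\partial_y^j\pi(t,y;T,y')|\le Cs^{-(1+j)/2}e^{-cz^2},\quad j=0,1,2 .
\end{equation}
By scaling, the constants do not depend on $\bT$. The two bounds on $\pi$ itself remain valid when $a$ is Lipschitz in $y$ and only Borel in $t$ \cite{Ar}. We set $h(t,y)=\pi(t,y;T,k)$.

Let $u(t,y)$, $p(t,y)$ and $p^c(t,y)$ be the prices of the American Put, the European Put and the European Call. The early exercise premium $e=u-p$ satisfies $0\le e\le K(1-e^{-rs})$. We also set
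\[
w=u-(K-e^y)\ge0,\qquad f(y)=rK-\delta e^y .
\]
We use the following classical facts.
\begin{itemize}
\item The American price is a convex, nonincreasing and $1$-Lipschitz function of the spot, and is nondecreasing in the volatility \cite{EJS,Ho,Ek}. Thus $\Gamma w\ge0$ and $w_y\ge0$. The continuation region has the form $\Omega=\{t<T,\ y>b(t)\}$, with $b<k$.
\item By comparison with the Black-Scholes model \cite{Ki}, $b$ is bounded and $b(t)\to k$ as $t\to T$. The exit time $\tau\le T$ from $\Omega$ is optimal, and $\{Y_T<k\}\subset\{\tau<T\}$.
\item The derivatives $u_t$, $u_y$, $u_{yy}$ are bounded away from the maturity, $w$ is smooth in $\Omega$, and $Lw=f\mathbf 1_\Omega$ almost everywhere \cite{BDM}.
\end{itemize}
Since $f\ge cr$ on $(-\infty,k]$, we have $Lw\le f$ almost everywhere.

\begin{lemma}\label{gamma}
We have $\Gamma w\le C(r+h)$ and $0\le\Gamma p\le Ch$. Moreover, $w_{yy}\ge\Gamma w\ge cr$ when $b(t)<y\le k+\sqrt s$.
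\end{lemma}

\begin{proof}
Let $M=L-a\Gamma$ and $\kappa=(a_t+(r-\delta)a_y)/a$, so that $|\kappa|\le C/\bT$. In $\Omega$, the function $Z=a\Gamma w$ equals $f-Mw$. Define $w^\eta(t,y)=e^{-r\eta}w(t+\eta,y+(r-\delta)\eta)$. Define $f^\eta$ in the same way, and $a^\eta$ without the discount factor. The difference $w^\eta-w$ is nonnegative on the exercise boundary, and in $\Omega$
\[
L(w^\eta-w)\le f^\eta-f+(a-a^\eta)\Gamma w^\eta .
\]
Fix $t_1<T$ and write $D_{t'}=e^{-r(t'-t)}$. We apply It\^o's formula up to $\tau\wedge t_1$, divide by $\eta$ and let $\eta\to0$. The two signs of $\eta$ give opposite inequalities, whence
\[
Mw(t,y)=\E\big[D_{t_1}Mw(t_1,Y_{t_1});\tau>t_1\big]-\E\int_t^{\tau\wedge t_1}D_{t'}(Mf-\kappa Z)\,dt' .
\]
Since $\Gamma f=0$, subtracting this from It\^o's formula for $f$ gives a linear integral equation for $Z$. Its unique bounded solution is
\[
Z(t,y)=\E\Big[e^{-\int_t^{\tau}(r+\kappa)}f(Y_\tau);\tau\le t_1\Big]
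+\E\Big[e^{-\int_t^{t_1}(r+\kappa)}Z(t_1,Y_{t_1});\tau>t_1\Big].
\]
Two integrations by parts against $\pi$ show that $\E[\Gamma u(t_1,Y_{t_1})]\to Kh(t,y)$ as $t_1\to T$. This gives the upper bound, and the same argument without stopping applies to $p$. The first term gives $Z\ge cr\,\Px(Y_T<k)$, and the lower bound follows from \eqref{gauss}.
\end{proof}

The next lemma locates the boundary. Sharper expansions are known for fixed $r$ and time-homogeneous volatilities \cite{Ch,DH}, but we need bounds that are uniform in $r$. From now on,
\[
\boxed{\rho=r\sqrt s.}
\]

\begin{lemma}\label{locate}
We have $p^c(t,b(t))\le Crs$, and $z=(k-b(t))/\sqrt s$ satisfies
\[
e^{-Cz^2}\le C\rho,\qquad z^2\le C\log(2+1/\rho).
\]
\end{lemma}

\begin{proof}
The Call-Put parity gives $w\ge p^c-rKs$, hence the first claim. The second one follows, since $p^c(t,b(t))\ge c\sqrt s\,e^{-Cz^2}$ by \eqref{gauss}. Next, It\^o's formula and the inequality $-f(y)\le\delta(e^y-K)^+$ give, for $y\le k$,
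\[
w(t,y)\le p^c(t,y)+\delta\int_t^T\E(S_{t'}-K)^+dt'\le C\sqrt s\,e^{-c(k-y)^2/s}.
\]
At $y=(b(t)+k)/2$, Lemma \ref{gamma} gives $w\ge crsz^2$. Hence $\rho z^2\le Ce^{-cz^2}$.
\end{proof}

When we compare two volatilities, a tilde marks the objects attached to the second one, and $\theta=\sup|a-\tilde a|$.

\begin{lemma}\label{euro}
We have
\[
|p-\tilde p|+\sqrt s\,|\partial_Kp-\partial_K\tilde p|\le C\theta\sqrt s\,e^{-c(y-k)^2/s}.
\]
There is $\gamma\in(0,1]$, depending only on $N$, such that this exponential is at most $C\rho^\gamma$ when $|y-b(t)|\le\sqrt s$.
\end{lemma}

\begin{proof}
We have $\partial_K\tilde p=e^{-rs}\Px(\tilde Y_T<k)$. Lemma \ref{gamma} and \eqref{gauss} therefore bound $|\Gamma\tilde p|+\sqrt s|\Gamma\partial_K\tilde p|$ by $Cs^{-1/2}e^{-c(y-k)^2/s}$. Apply Duhamel's formula to $L(p-\tilde p)=(\tilde a-a)\Gamma\tilde p$ and to its derivative in $K$. The last claim follows from Lemma \ref{locate}.
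\end{proof}

\section{Framework and notations}

\subsubsection*{Harmless factors}
Our estimates lose arbitrarily small powers of $\rho$. To keep track of them, we take $\varepsilon\in(0,1/10)$ and set $\Lambda=\Lambda(s)=4+\rho^{-\varepsilon}$.

\begin{convention}
We write $X\lesssim X'$ when $X\le C_\varepsilon\Lambda^mX'$, where $m$ is an absolute constant and $C_\varepsilon$ depends on $N$ and $\varepsilon$. We write $X=\mathcal O(X')$ when $|X|\lesssim X'$. Finitely many exponents $m$ occur, and we fix $\varepsilon$ so that $m\varepsilon\le\gamma/2$ for all of them.
\end{convention}

A quantity $\mathcal O(\rho^\gamma)$ is thus bounded by $C\rho^{\gamma/2}$, and its sum over the times to maturity $2^{-n}s$, $n\ge0$, is again $\mathcal O(\rho^\gamma)$. By Lemma \ref{locate}, $k-b\lesssim\sqrt s$ and $e^{k-b}\lesssim1$.

\subsubsection*{Cylinders and norms}
Around a point $(t,b(t))$ of the boundary, we work in
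\[
Q=\{(t',y):|t'-t|<\ell^2,\ |y-b(t)|<\ell\},\qquad \ell=\sqrt s/(C_\varepsilon\Lambda^m)\le\sqrt s\,\Lambda^{-3}.
\]
We may decrease $\ell$ finitely many times by increasing $C_\varepsilon$ and $m$, and we always have $\sqrt s\lesssim\ell$. In particular, we do not distinguish $Q$ from the smaller concentric cylinder on which a local estimate holds.

We denote by $\|v\|_\nu$ the parabolic H\"older norm of order $\nu$, computed after rescaling $Q$ to unit size, on the part of $Q$ under consideration. For a function of time alone, this is a $C^{\nu/2}$ norm. We take $\alpha=3/4$.

\subsubsection*{Linear estimates}
Let $\psi$ be a curve with $|\psi'|\lesssim s^{-1/2}$ that passes within $\ell/10$ of the centre of $Q$. Let $v$ be a function on the part of $Q$ above $\psi$, of class $C^{1,2}$ inside and continuous up to $\psi$, where its values are $v_{|\psi}$. We set $d=(y-\psi)/\sqrt s$. Straightening the curve only adds a drift to $L$, which is bounded after rescaling. The $W^{2,1}_q$ and boundary H\"older estimates \cite[Chapters IV to VII]{Li} give
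\begin{align}
\|v\|_{1+\alpha}&\lesssim\sup|v|+s\sup|Lv|+s\sup|(v_{|\psi})'|,\label{L1}\\
\|v\|_{\alpha}+\sqrt s\,\sup d^{1-\alpha}|v_y|&\lesssim\sup|v|+s\sup|Lv|+\|v_{|\psi}\|_\alpha .\label{L2}
\end{align}
If in addition $\|\psi-\psi(t)\|_{2+\alpha}\lesssim\sqrt s$, the Schauder and intermediate Schauder estimates \cite[Chapters IV and V]{Li} give
\begin{align}
\|v\|_{2+\alpha}&\lesssim\sup|v|+s\|Lv\|_\alpha&&\text{if }v_{|\psi}=0,\label{L3}\\
\|v\|_{1+\alpha}+s\sup d^{1-\alpha}|v_{yy}|&\lesssim\sup|v|+\|v_{|\psi}\|_{1+\alpha}&&\text{if }Lv=0.\label{L4}
\end{align}
Estimate \eqref{L1} also holds for forward operators, and for any lower order coefficients that are bounded after rescaling.

\section{Regularity and stability of the exercise boundary}

Let
\[
\varphi(t,y)=1-\E\big[e^{-r(\tau-t)};\tau<T\big].
\]
Using the same stopping time for other strikes shows that $1-\varphi$ is a subgradient of the convex function $K\mapsto u$. Moreover, $0\le\varphi\le1-\partial_Kp$, and $L\varphi=-r$ in $\Omega$.

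\begin{proposition}\label{regul}
The boundary is continuously differentiable in $t$ and in $K$, and $\partial_Ku=1-\varphi$. On $Q\cap\Omega$,
\[
\|b-b(t)\|_{2+\alpha}\lesssim\sqrt s,\qquad\|w_{yy}\|_\alpha\lesssim r,\qquad\|\varphi\|_{2+\alpha}\lesssim\rho .
\]
Let $g(t)=\varphi_y(t,b(t))$, and evaluate $a$ and $f$ on the boundary. Then $\partial_Kb=ag/f$, and
\begin{equation}\label{defG}
G:=\frac fa(\partial_Kb)^2=\frac{ag^2}{f}\quad\text{satisfies}\quad\|G\|_{1+\alpha}\lesssim r .
\end{equation}
\end{proposition}

\begin{proposition}\label{stabb}
For two volatilities, $\|b-\tilde b\|_\alpha\lesssim\theta\sqrt s$.
\end{proposition}

The proofs rely on two lemmas. The first one says that the strike is hard to reach from a whole neighbourhood of the boundary.

\begin{lemma}\label{rare}
Let $t<T$ and $\lambda=\sqrt s\,\Lambda^{-3}$. Let $a'$ satisfy $\HN$, except that it is only Borel in time, and assume that $|a'-a|\le\Lambda^{-3}$. Let $Y'$ be the associated diffusion started at $(t',y')$. If
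\[
|t'-t|\le\lambda^2,\quad|T'-T|\le\lambda^2,\quad y'\le b(t)+\lambda,\quad k'\ge k-\lambda,
\]
then $\Px(Y'_{T'}\ge k')\lesssim\rho$, and the density of $Y'_{T'}$ at $k'$ is $\mathcal O(r)$.
\end{lemma}

\begin{proof}
Let $T''\in\{T',T'-\lambda^2\}$. We claim that
\begin{equation}\label{claim}
\Px(Y'_{T''}\ge k-2\lambda\Lambda)\lesssim\rho .
\end{equation}
By comparison of solutions, we may take $y'=b(t)+\lambda$. Let $Y$ start at $(t,b(t))$, and let $\bar Y$ solve the same equation with the additional drift $s^{-1/2}$. All three processes use the same Brownian motion.

The usual stability estimate for Lipschitz equations bounds the $L^q$ norm of $Y'_{T''}-Y_T$ by $C_q\lambda$. The process $\bar Y-Y$ solves a linear equation. Hence $(\bar Y_T-Y_T)/\sqrt s$ is the average over $t_1\in[t,T]$ of $\mathcal E_T/\mathcal E_{t_1}$, where $\mathcal E$ is a stochastic exponential whose drift and squared volatility are bounded by $C/\bT$. By Jensen's inequality, the $L^q$ norm of $\sqrt s/(\bar Y_T-Y_T)$ is at most $C_q$. Take $q=1/\varepsilon$. Outside an event of probability $C_\varepsilon\Lambda^{-q}\le C_\varepsilon\rho$,
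\[
|Y'_{T''}-Y_T|\le\lambda\Lambda\quad\text{and}\quad\bar Y_T\ge Y_T+\lambda\Lambda^2 .
\]
As $\Lambda\ge4$, the event in \eqref{claim} then implies that $\bar Y_T\ge k+\lambda\Lambda$. By Lemma \ref{locate},
\[
\Px(Y_T\ge k+\lambda\Lambda)\le Cp^c(t,b(t))/(\lambda\Lambda)\le C\rho\Lambda^2 .
\]
The Girsanov density of $\bar Y$ with respect to $Y$ has bounded moments of all orders. H\"older's inequality gives $\Px(\bar Y_T\ge k+\lambda\Lambda)\le C_\varepsilon(\rho\Lambda^2)^{1-\varepsilon}\lesssim\rho$, which proves \eqref{claim}.

The transition density from $(T'-\lambda^2,z)$ to $(T',k')$ is always at most $C/\lambda$. It is at most $Ce^{-c\Lambda^2}/\lambda$ when $z<k-2\lambda\Lambda$. With \eqref{claim}, the Markov property gives the bound on the density.
\end{proof}

In particular, $\varphi\lesssim\rho$ on $Q$. By Lemma \ref{gamma}, $\Gamma w\lesssim r$ on $Q$ and below it. Since $w_y=\int_b^ye^{y-z}\Gamma w\,dz$, the equation for $w$ yields, on $Q\cap\Omega$,
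\begin{equation}\label{C11}
cr\le w_{yy}\lesssim r,\qquad w_y\lesssim r(y-b),\qquad|w_t|\lesssim r,\qquad w\lesssim r\ell^2 .
\end{equation}
The last bound is obtained by integrating from the centre of $Q$. The constants in \eqref{C11} do not depend on the choice of $\ell\le\lambda$.

The second lemma adapts an argument of Caffarelli \cite{Ca}. See \cite{DS} for a probabilistic route to Lipschitz boundaries.

\begin{lemma}\label{barrier}
Let $\bar w\ge0$ have bounded derivatives $\bar w_t$ and $\bar w_{yy}$ on $Q$. Assume that $L\bar w\le f+\mu r$ and $w-\bar w\le\mu rs$ on $Q$. Then
\[
w-\bar w\lesssim\mu r\sqrt s\,(y-b)^+
\]
on the cylinder of radius $\ell/2$. If moreover $\bar w(t,\cdot)$ vanishes on $(-\infty,\bar b]$, with $\bar b\le k+C\sqrt s$, then $\bar b-b(t)\lesssim\mu\sqrt s$.
\end{lemma}

\begin{proof}
Lemma \ref{gamma} gives $w_y^2\ge crw$. In $\Omega$, we also have $Lw_y=f'-a_y\Gamma w$. By \eqref{C11}, there is $M\lesssim1$, independent of $\ell$, such that $w\le M\ell w_y$ and $|Lw_y|\le Mr/\sqrt s$ on $Q\cap\Omega$. Given $(t_1,y_1)\in\Omega$ in the smaller cylinder, consider
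\[
\Psi(t',y)=M\ell w_y-w+c_1r\big((y-y_1)^2+t'-t_1\big)
\]
on $\Omega\cap\{0\le t'-t_1<\ell^2/4,\ |y-y_1|<\ell/2\}$. For $c_1$ and $\ell$ small enough,
\[
L\Psi\le M^2\ell r/\sqrt s-f+Cc_1r\le-cr .
\]
The function $\Psi$ is nonnegative, and is at least $c_1r\ell^2/4$ on the lateral and terminal faces. On the other hand, $L(w-\bar w)\ge-\mu r$ in $\Omega$, and $w-\bar w\le0$ on the exercise boundary. The maximum principle gives $w-\bar w\le C\mu s\ell^{-2}\Psi$. At $(t_1,y_1)$, this is the first claim, by \eqref{C11}.

If $\bar b>b(t)$, apply it at $y=\min(\bar b,b(t)+\ell/4)$. Since $w\ge cr(y-b)^2$, we get $y-b(t)\lesssim\mu\sqrt s$. Either $y=\bar b$, or $1\lesssim\mu$ and we conclude with $\bar b-b(t)\lesssim\sqrt s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regul}]
For small $\eta$ of either sign, Lemma \ref{barrier} applies to $\bar w=w(\cdot+\eta,\cdot)$ with $\mu\lesssim|\eta|/s$. Hence $b$ is locally Lipschitz with $|b'|\lesssim s^{-1/2}$, and $|w_t|\lesssim r(y-b)/\sqrt s$. Thus $w_t$ vanishes on the boundary. As $Lw_t=-a_t\Gamma w$, estimate \eqref{L1} gives $\|w_t\|_{1+\alpha}\lesssim r$. The equation $Lw=f$ then shows that $\|w_{yy}\|_\alpha\lesssim r$, and that $w_{yy}=f/a$ on the boundary. Differentiating $w_y(t,b(t))=0$, we find $b'=-aw_{ty}/f$, whence the bound on $b$. The boundary is regular for $Y$, so $\varphi$ vanishes there, and \eqref{L3} gives the bound on $\varphi$.

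Next, take for $\bar w$ the function $w$ with strike $K+\eta$, where $0<\eta\le\sqrt s$. Then $L\bar w\le f+r\eta$ and $w-\bar w\le\eta\varphi\lesssim\eta\rho$. Lemma \ref{barrier} gives
\begin{equation}\label{lipK}
0\le b(t;K+\eta)-b(t;K)\lesssim\eta .
\end{equation}
On $\{\tau<T\}$, the process $Y$ almost surely crosses the Lipschitz curve $b$ right after $\tau$. On $\{\tau=T\}$, we have $Y_T>k$ almost surely, so $Y$ stays at a positive distance from $b$. Therefore $\tau$ and $\mathbf 1_{\{\tau<T\}}$ are almost surely continuous at each $K$. So $\varphi$ is continuous in $K$, and $\partial_Ku=1-\varphi$. The uniform bound on $\|\varphi\|_{2+\alpha}$ makes $\varphi_y$ continuous in $K$ up to the boundary. At $y=b(t;K+\eta)$,
\[
w_y(t,y;K)=\int_K^{K+\eta}\varphi_y(t,y;K')\,dK' .
\]
Dividing by $\eta$ and letting $\eta\to0$ gives $(f/a)\partial_Kb=g$. The bound \eqref{defG} follows from the one on $\varphi$.
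\end{proof}

\begin{proof}[Proof of Proposition \ref{stabb}]
We have $\|b-\tilde b\|_\alpha\lesssim\sqrt s$, so there is nothing to prove when $1\lesssim\theta$. We may thus assume that $\theta\le\Lambda^{-3}$. Since $L\tilde w\le f+\theta\Gamma\tilde w$, It\^o's formula up to $\tau$ and Lemma \ref{gamma} give
\[
(w-\tilde w)(t',y)\le C\theta\int_{t'}^T\big(r+\E\,\tilde h(t_1,Y_{t_1})\big)\,dt_1 .
\]
The expectation is the density at $(T,k)$ of the diffusion that uses $a$ before $t_1$ and $\tilde a$ afterwards. By Lemma \ref{rare}, it is $\mathcal O(r)$ for $(t',y)\in Q$. The same argument bounds $\tilde w-w$. Thus $|w-\tilde w|\lesssim\theta rs$ and $\Gamma\tilde w\lesssim r$ on $Q$. Lemma \ref{barrier} and symmetry give $|b-\tilde b|\lesssim\theta\sqrt s$.

We may now assume that $|b-\tilde b|\le\ell/10$ on $Q$, since otherwise $1\lesssim\theta$. Let $b^*=\max(b,\tilde b)$, and consider $v=w-\tilde w$ above $b^*$. There, $|Lv|\lesssim\theta r$. The derivatives $w_t$ and $w_y$ vanish linearly on $b$, and likewise for $\tilde w$ on $\tilde b$. Hence $|(v_{|b^*})'|\lesssim r|b-\tilde b|/\sqrt s\lesssim\theta r$. By \eqref{L1}, $\|v_y\|_\alpha\lesssim\theta r\sqrt s$. On the curve $b^*$,
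\[
v_y=(b^*-b)\,I-(b^*-\tilde b)\,\tilde I,
\]
where $I$ is the mean of $w_{yy}$ over $[b,b^*]$, and $\tilde I$ is the mean of $\tilde w_{yy}$ over $[\tilde b,b^*]$. Both means are at least $cr$, and their norms $\|\cdot\|_\alpha$ are $\mathcal O(r)$. At each time one of the two terms vanishes, so $\tilde b-b=(v_y)^+/I-(v_y)^-/\tilde I$. The result follows.
\end{proof}

Changing the maturity amounts to translating both $t$ and $a$. The two propositions therefore imply that
\begin{equation}\label{lipT}
0\le b(t;T)-b(t;T+\eta)\lesssim\eta/\sqrt s\qquad\text{for }0<\eta\le\ell^2 .
\end{equation}
The continuity statements made above for $\tau$, $\mathbf 1_{\{\tau<T\}}$ and $g$ then hold jointly in $(T,K)$.

\section{The forward equation}

\subsection{A Dupire equation with a boundary term}

We write $x^*(t)=e^{b(t)}$ for the critical price of the option with parameters $(T,K)$. The next result requires no smallness assumption.

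\begin{theorem}[Forward equation]\label{forward}
Let $\sigma$ be smooth. On the set of the $(T,K)$ such that $x_0>x^*(0)$, the price $P_\sigma$ is of class $C^{1,2}$, and
\begin{equation}\label{fwd}
\partial_TP_\sigma=\tfrac12\sigma^2(T,K)K^2\big(\partial^2_{KK}P_\sigma-B_\sigma\big),
\end{equation}
where
\[
B_\sigma(T,K)=\E\left[e^{-r\tau}\,\frac{2(rK-\delta x^*(\tau))}{\sigma^2(\tau,x^*(\tau))}\Big(\frac{\partial_Kx^*(\tau)}{x^*(\tau)}\Big)^2;\ \tau<T\right].
\]
\end{theorem}

\begin{remark}
Let $\sigma^*(t)=x^*(t)\sigma(t,x^*(t))/(K\partial_Kx^*(t))$. Equation \eqref{fwd} can be rewritten as
\[
\Dup_\sigma P_\sigma=\E\left[e^{-r\tau}(rK-\delta S_\tau)\Big(1-\frac{\sigma^2(T,K)}{\sigma^*(\tau)^2}\Big);\ \tau<T\right].
\]
For a perpetual boundary, the differential equation of \cite{AJ} shows that $\sigma^*$ is the dual volatility of that paper. In the Black-Scholes model $\sigma^*=\sigma$, and the right-hand side vanishes.
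\end{remark}

For a function $J$ of time, we define $\Ext J(t,y)=\E[e^{-r(\tau-t)}J(\tau);\tau<T]$. This function solves $LV=0$ in $\Omega$, with boundary values $J$. With $y_0=\log x_0$, we have $B_\sigma=\Ext G(0,y_0)$.

For two volatilities, let $\Omega^*$ be the region above $b^*=\max(b,\tilde b)$. Let $\tau^*$ be the exit time from $\Omega^*$ of the diffusion with coefficient $a$, and let $\Ext^*$ be the associated operator.

\begin{lemma}\label{extension}
For $0<s'\le s$,
\begin{equation}\label{exit}
\Px(T-s'\le\tau<T)\le C_\varepsilon\Lambda(s')\sqrt{s'/s}\;\mathcal G,\qquad\mathcal G=e^{-c((y-k)^+)^2/s},
\end{equation}
and the same holds for $\tau^*$. Let $\omega=s^{j/2}\rho^{\gamma'}$, with $j\in\{-1,0,1\}$ and $\gamma'\in\{\gamma,1\}$. If $\|J\|_{1+\alpha}\lesssim\omega$ around every time, then $V=\Ext J$ satisfies in $\Omega$
\begin{equation}\label{extbound}
|V|+\sqrt s\,|V_y|+s\,(d\wedge1)^{1-\alpha}|V_{yy}|\lesssim\omega\,\mathcal G,\qquad d=(y-b(t))/\sqrt s .
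\end{equation}
If $\tilde J$ satisfies the same assumption and $\tilde V=\tilde\Ext\tilde J$, then in $\Omega^*$
\begin{equation}\label{extdiff}
V-\tilde V=\Ext^*(J-\tilde J)+\mathcal O(\theta\omega).
\end{equation}
\end{lemma}

\begin{proof}
On the event in \eqref{exit}, $k-Y_\tau$ lies in $[0,C_\varepsilon\Lambda(s')\sqrt{s'}]$. With conditional probability at least $1/2$, we also have $|Y_T-Y_\tau|\le C\sqrt{s'}$. So \eqref{exit} follows from the bound \eqref{gauss} on the density of $Y_T$.

Summing over $s'=2^{-n}s$ gives $|V|\lesssim\omega\mathcal G$. The derivatives are bounded by \eqref{L4} near the boundary, and by the interior Schauder estimates elsewhere. This proves \eqref{extbound}.

Since $k-\tilde b\lesssim\sqrt s$, it follows that $\int_{\tilde b(t)}^\infty|\Gamma\tilde V|\,dy\lesssim\omega/\sqrt s$. Hence, by \eqref{gauss},
\[
\E\int_t^{\tau^*}|\Gamma\tilde V|\,dt'\le C_\varepsilon\int_0^s\frac{\Lambda(s')^m\omega(s')}{\sqrt{s'(s-s')}}\,ds'\lesssim\omega .
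\]
In $\Omega^*$, we have $L(V-\tilde V)=(\tilde a-a)\Gamma\tilde V$. On $b^*$, Proposition \ref{stabb} and \eqref{extbound} give $V-\tilde V=J-\tilde J+\mathcal O(\theta\omega)$. Apply It\^o's formula up to $\tau^*\wedge(T-s')$. By \eqref{extbound} and \eqref{gauss}, the paths that are not stopped before $T-s'$ contribute at most $C_\varepsilon\Lambda(s')^m\omega(s')\sqrt{s'/s}$. This tends to $0$ with $s'$, and \eqref{extdiff} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forward}]
We work with the premium, from which the singularity of the payoff has been removed. Evaluating functions on the boundary, we have
\begin{equation}\label{rep1}
e=\Ext(K-x^*-p),\qquad\partial_Ke=\Ext(1-\partial_Kp).
\end{equation}
By Lemma \ref{rare} and \eqref{exit}, $|\partial_Ke|\lesssim\rho$ in $\Omega$. We claim that
\begin{equation}\label{rep2}
\partial^2_{KK}e=\Ext(G-\partial^2_{KK}p),\qquad\partial_Te=\Ext(-\partial_Tp).
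\end{equation}

For $\eta>0$, let $V=(\partial_Ke(K+\eta)-\partial_Ke(K))/\eta$. This bounded function solves $LV=0$ in the continuation region of the strike $K+\eta$, and vanishes at the maturity. On the boundary of that region,
\[
V=\frac{\varphi(t,b(t;K+\eta);K)}{\eta}-\frac{\partial_Kp(K+\eta)-\partial_Kp(K)}{\eta}.
\]
These values converge to $g\,\partial_Kb-\partial^2_{KK}p=G-\partial^2_{KK}p$, locally uniformly in $t<T$. They are $\mathcal O(r)$ uniformly in $\eta$. Indeed, when $\eta$ and $b(t;K+\eta)-b(t;K)$ are at most $\ell/2$, this follows from \eqref{lipK}, Proposition \ref{regul} and Lemma \ref{rare}. Otherwise $\sqrt s\lesssim\eta$, and we use $|\partial_Ke|\lesssim\rho$. By \eqref{exit}, the values at the exit time are then uniformly integrable. The continuity of $\tau$ in $K$ gives the first formula for the right derivative.

Now let $V=(e(T+\eta)-e(T))/\eta$, which solves $LV=0$ in $\Omega$. At time $T$ and for $y>k$, it lies between $0$ and $rK$ times the probability of reaching $k$ before $T+\eta$. So it tends to $0$ boundedly. On the boundary,
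\[
V=\frac{w(t,b(t;T);T+\eta)}{\eta}-\frac{p(T+\eta)-p(T)}{\eta}.
\]
When $\eta\le\ell^2$ and the two boundaries are within $\ell/2$ of each other, the first term is $\mathcal O(r\eta/s)$ by \eqref{lipT} and \eqref{C11}. The second one is $\mathcal O(r)$ by \eqref{dupire} and Lemma \ref{rare}. Otherwise $s\lesssim\eta$, and $|V|\le Cr(s+\eta)/\eta\lesssim r$. Dominated convergence gives the second formula for the right derivative. The right-hand sides of \eqref{rep2} are continuous in $(T,K)$, so the claim holds.

Combine \eqref{rep1} and \eqref{rep2}. The European terms cancel, because $\Dup_\sigma p=0$ for every starting point. As $(r-\delta)K+\delta(K-x^*)=f$, we obtain
\begin{equation}\label{De}
\Dup_\sigma u=\Dup_\sigma e=\Ext f-a(T,k)K^2\,\Ext G,\qquad\text{with}\quad\Ext f=(r-\delta)K\partial_Ku+\delta u .
\end{equation}
At $(0,y_0)$, this is \eqref{fwd}.
\end{proof}

\subsection{Dependence on the volatility}

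We locate an option by the reduced variables $(T/\bT,\ \log(K/x_0)/\sqrt{\bT})$. In these variables, we fix a compact rectangle $\Rec'\subset(0,1]\times\R$. We denote by $\|\cdot\|_\Lip$ the sum of the supremum and of the Lipschitz constant on $\Rec'$, in the reduced variables. Constants may now depend on $\Rec'$. Let $e_\sigma=P_\sigma-p_\sigma$, and set
\[
\bar\rho=r\sqrt{\bT},\qquad
X_\sigma=\Big(\frac{e_\sigma}{K\sqrt{\bT}},\ \partial_Ke_\sigma,\ K\sqrt{\bT}\,B_\sigma\Big).
\]

\begin{proposition}\label{key}
There is $\rho_0>0$ such that, if $\bar\rho\le\rho_0$ and $\sigma$, $\tilde\sigma$ are smooth and satisfy $\HN$, then
\[
\sup_{\Rec'}|X_\sigma-X_{\tilde\sigma}|\le C\bar\rho^{\gamma/2}\sup|a-\tilde a|,\qquad\|X_\sigma\|_\Lip\le C\bar\rho^{\gamma/2}.
\]
The pair $(p_\sigma/K,\partial_Kp_\sigma)$ satisfies the same bounds without the factor $\bar\rho^{\gamma/2}$.
\end{proposition}

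The difficulty lies in $B_\sigma$. The function $G$ contains the normal derivative $g$, for which we have no pointwise bound of the form $|g-\tilde g|\le C\theta$. We shall bound only the time averages of $g-\tilde g$. This is enough, because the exercise time has a H\"older continuous density.

\begin{proof}
By Lemma \ref{locate}, we can choose $\rho_0$ so that
\begin{equation}\label{far}
b^*(t)\le y_0-3\sqrt{\bT}\qquad\text{for }-\bT\le t\le T/2 .
\end{equation}
Recall that $T$ is comparable to $\bT$ on $\Rec'$.

\medskip\noindent{\em Step 1: the premium and its first derivative.}
Let $F_1=K-e^y-p=e-w$ and $F_0=1-\partial_Kp$. On $Q$, we have $|F_j|\lesssim s^{j/2}\rho$, with $LF_1=-f$ and $LF_0=-r$. The interior Schauder estimates give $\|F_j\|_{2+\alpha}\lesssim s^{j/2}\rho$. Lemma \ref{extension} therefore applies to both formulas in \eqref{rep1}, with $\omega=s^{j/2}\rho^\gamma$. By Lemma \ref{euro} and Proposition \ref{stabb},
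\[
|F_j(t,b(t))-\tilde F_j(t,\tilde b(t))|\lesssim\theta\omega .
\]
As before, this is trivial if $|b-\tilde b|>\ell/10$, since then $1\lesssim\theta$. Now \eqref{extdiff} and \eqref{exit} give, in $\Omega^*$,
\[
|e-\tilde e|\lesssim\theta\sqrt s\,\rho^\gamma,\qquad|\partial_Ke-\partial_K\tilde e|\lesssim\theta\rho^\gamma .
\]
This settles the first two components of $X_\sigma-X_{\tilde\sigma}$. Since $\varphi=F_0-\partial_Ke$, it also shows that
\begin{equation}\label{dphi}
|\varphi-\tilde\varphi|\lesssim\theta\rho^\gamma\qquad\text{on }Q\cap\Omega^*.
\end{equation}

\noindent{\em Step 2: the law of the exercise time.}
Let $q$ be the density of $Y$, started at $(0,y_0)$ and killed at $\tau^*$. We extend it by $0$ to negative times. Away from $(0,y_0)$, the function $U=aq$ solves
\[
U_t=aU_{yy}+(a-r+\delta)U_y+\kappa U,
\]
where $\kappa$ was defined in the proof of Lemma \ref{gamma}. It vanishes on $b^*$. By \eqref{gauss} and \eqref{far}, $U\le C/\sqrt{\bT}$ on the cylinders centred on $b^*$. The density of $\tau^*$ on $(0,T)$ is the flux $n(t)=U_y(t,b^*(t))$, and \eqref{L1} gives
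\begin{equation}\label{flux}
\|n\|_\alpha\lesssim(s\bT)^{-1/2}.
\end{equation}

\noindent{\em Step 3: the boundary term.}
By \eqref{defG}, we can apply \eqref{extdiff} to $J=G$, with $\omega=\rho^\gamma/\sqrt s$. It remains to estimate $\Ext^*(G-\tilde G)(0,y_0)$. We use a partition of unity on $[0,T)$ by functions $\zeta$ supported in the time intervals of cylinders $Q$, with $\|\zeta\|_\alpha\le C$. Each dyadic range of $s$ requires $\mathcal O(1)$ of them. It is therefore enough to prove that
\begin{equation}\label{goal}
\Big|\int\zeta\,e^{-rt'}n\,(G-\tilde G)\,dt'\Big|\lesssim\theta\rho^\gamma/\sqrt{\bT}.
\end{equation}
By \eqref{flux}, any term $\mathcal O(\theta r)$ in $G-\tilde G$ satisfies this bound. In particular, we may assume that $|b-\tilde b|\le\ell/10$ on $Q$.

Let $v=\varphi-\tilde\varphi$. Propositions \ref{regul} and \ref{stabb} give $g-\tilde g=v_y(\cdot,b^*)+\mathcal O(\theta r)$. Hence
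\begin{equation}\label{dG}
G-\tilde G=\Big(\frac af\Big)_{|b}(g+\tilde g)\;v_y(\cdot,b^*)+\mathcal O(\theta r),
\end{equation}
and the factor in front of $v_y$ has norm $\|\cdot\|_\alpha\lesssim1$.

Above $b^*$, we have $s|Lv|\le s\theta|\Gamma\tilde\varphi|\lesssim\theta\rho$. The value of $\varphi$ on $b^*$ is $(\tilde b-b)^+$ times a mean of $\varphi_y$, and similarly for $\tilde\varphi$. By Proposition \ref{stabb}, $\|v_{|b^*}\|_\alpha\lesssim\theta\rho$. Thus \eqref{dphi} and \eqref{L2} yield
\begin{equation}\label{vholder}
\|v\|_\alpha+\sqrt s\,\sup d^{1-\alpha}|v_y|\lesssim\theta\rho^\gamma .
\end{equation}

Pass to the variable $z=y-b^*(t')$. Then $Lv=v_t+av_{zz}+a_1v_z-rv$, with $|a_1|\lesssim s^{-1/2}$. Let $[t_1,t_2]$ be a subinterval of the support of $\zeta$, of length $\lambda^2$, and let $\xi(z)=(1-z/\lambda)^+$. Multiplying by $\xi$ and integrating by parts over $z>0$, we get
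\[
\int_{t_1}^{t_2}(av_z)(t',0)\,dt'
=\Big[\int\xi v\,dz\Big]_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int\Big(\big(a_1\xi-(a\xi)_z\big)v_z-\xi(rv+Lv)\Big)dz\,dt' .
\]
By \eqref{vholder}, the increment of $v$ between $t_1$ and $t_2$ and the integral $\int_0^\lambda|v_z|\,dz$ are both $\mathcal O(\theta\rho^\gamma(\lambda/\ell)^\alpha)$. The coefficient of $v_z$ is $\mathcal O(1/\lambda)$. Consequently,
\[
\Big|\int_{t_1}^{t_2}(av_y)(t',b^*(t'))\,dt'\Big|\lesssim\theta\rho^\gamma\,\ell\,\Big(\frac{t_2-t_1}{\ell^2}\Big)^{(1+\alpha)/2}.
\]
Young's inequality \cite{Yo} states that $|\int_0^1F\,dF'|\le C\|F\|_{C^\nu}[F']_{C^{\nu'}}$ for two H\"older functions $F$ and $F'$ with $\nu+\nu'>1$. We apply it in rescaled time, with $\nu=\alpha/2=3/8$ and $\nu'=(1+\alpha)/2=7/8$. The function $F'$ is the primitive of $av_y$. The function $F$ is the product of $\zeta e^{-rt'}n/a$ with the factor in \eqref{dG}. By \eqref{flux}, the result is $\mathcal O(\theta\rho^\gamma\ell/\sqrt{s\bT})$. This proves \eqref{goal}, and the first assertion.

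\medskip\noindent{\em Step 4: the Lipschitz bound.}
The supremum of $X_\sigma$ is bounded by \eqref{extbound}. Replacing $(T,k)$ by $(T+\eta,k+\xi)$ has the same effect on $X_\sigma$ as the following two changes together: replace $a$ by $a(\cdot+\eta,\cdot+\xi)$, and start from $(-\eta,y_0-\xi)$. The first change is controlled by the first assertion, with $\theta\le N(|\eta|/\bT+|\xi|/\sqrt{\bT})$. The second one is controlled by \eqref{extbound}, \eqref{far} and the equation $LV=0$. The statement on $p_\sigma$ follows in the same way from Lemma \ref{euro} and \eqref{gauss}.
\end{proof}

\begin{remark}\label{nonsmooth}
Let $\sigma$ only satisfy $\HN$, and let $\bar\rho\le\rho_0$. Mollifying $a$ gives smooth volatilities that satisfy $\HN$ and converge uniformly. Their prices converge to $P_\sigma$, and their boundary terms converge by Proposition \ref{key}. We call the limit $B_\sigma$. The right-hand side of \eqref{De} is uniformly Lipschitz along this sequence. By the interior Schauder estimates in $(T,K)$, the premium $e_\sigma$ is of class $C^{1,2}$ inside $\Rec'$, and both \eqref{fwd} and Proposition \ref{key} remain valid.
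\end{remark}

\section{Consequence of the forward equation: exact calibration}

\subsection{The main result}

Let $\Rec$ be a compact rectangle in the interior of $\Rec'$, and let $A(T,K)$ be American Put quotes on $\Rec$. We assume that they pass Dupire's test: read as European prices, they come from a regular local volatility $\hat\sigma$. The model $\hat\sigma$ overprices each quote by its early exercise premium, and the problem is to correct it. We fix a smooth function $\chi$ of the reduced variables, equal to $1$ on $\Rec$ and supported in the interior of $\Rec'$.

\begin{theorem}[Calibration]\label{main}
There are $\rho_1,\gamma_1,C>0$, depending only on $N$, $\Rec'$ and $\chi$, with the following property. Let $\hat\sigma$ satisfy $\HN$, let $A=p_{\hat\sigma}$, and assume that
\[
\big\|K\sqrt{\bT}\,\partial^2_{KK}A\big\|_\Lip\le N,\qquad r\sqrt{\bT}\le\rho_1 .
\]
Then there is a volatility $\sigma$ satisfying $(\mathcal H_{2N})$, equal to $\hat\sigma$ outside $\Rec'$, such that
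\[
\boxed{P_\sigma(T,K)=A(T,K)\quad\text{for all }(T,K)\text{ in }\Rec,}
\]
and $\|\sigma^2-\hat\sigma^2\|_\Lip\le C\bar\rho^{\gamma_1}$. Moreover, $C\bar\rho^{\gamma_1}\le1/2$, and the sequence
\begin{equation}\label{iter}
\sigma_0=\hat\sigma,\qquad
\sigma_{n+1}^2=\hat\sigma^2-\frac{2\,\Dup_{\sigma_n}(\chi e_{\sigma_n})}{K^2\partial^2_{KK}A}
\end{equation}
satisfies $\sup|\sigma_n^2-\sigma^2|\le(C\bar\rho^{\gamma_1})^{n+1}$.
\end{theorem}

\begin{remark}
The smile is not assumed to be nearly flat. A fixed smooth $\hat\sigma$ satisfies the assumptions with a constant $N$ that stays bounded as $r\to0$ or $\bT\to0$. The theorem thus covers every compact window when the rate is small. It covers every rate when the maturities are short and the log-moneyness is of order $\sqrt{\bT}$.
\end{remark}

\begin{proof}
We use Proposition \ref{key} and Remark \ref{nonsmooth} with $2N$ in place of $N$, and we set $\gamma_1=\gamma/2$. Let $\mathcal B$ be the set of the continuous functions $a$ that equal $\hat a$ outside $\Rec'$ and satisfy $\|a-\hat a\|_\Lip\le1/(2N)$. Its elements satisfy $(\mathcal H_{2N})$, and it is complete for the uniform distance.

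For $a\in\mathcal B$, equation \eqref{De} gives
\begin{align*}
\Dup_\sigma(\chi e_\sigma)={}&\chi\,\big((r-\delta)K\partial_KP_\sigma+\delta P_\sigma-aK^2B_\sigma\big)-2aK^2\,\partial_K\chi\,\partial_Ke_\sigma\\
&+\big(\partial_T\chi+(r-\delta)K\partial_K\chi-aK^2\partial^2_{KK}\chi\big)e_\sigma .
\end{align*}
Multiply by $\sqrt{\bT}/K$. We obtain a linear combination of the components of $X_\sigma$ and of $\bar\rho\,(p_\sigma/K,\partial_Kp_\sigma)$. Its coefficients are affine in $a$ and have bounded norms $\|\cdot\|_\Lip$. By Proposition \ref{key}, $H(a)=\sqrt{\bT}K^{-1}\Dup_\sigma(\chi e_\sigma)$ satisfies
\[
\|H(a)\|_\Lip\le C\bar\rho^{\gamma_1},\qquad\sup|H(a)-H(\tilde a)|\le C\bar\rho^{\gamma_1}\sup|a-\tilde a| .
\]
By \eqref{gauss}, $K\sqrt{\bT}\,\partial^2_{KK}A\ge c$ on $\Rec'$. For $\rho_1$ small enough, the map
\[
\Phi(a)=\hat a-\frac{H(a)}{K\sqrt{\bT}\,\partial^2_{KK}A}
\]
therefore sends $\mathcal B$ into itself, and is a contraction with ratio $C\bar\rho^{\gamma_1}$. Its iterates are given by \eqref{iter}, and its fixed point $a$ satisfies the stated bounds.

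Since $\Dup_{\hat\sigma}A=0$, the fixed point equation reads
\[
\Dup_\sigma A=(\hat a-a)K^2\partial^2_{KK}A=\Dup_\sigma(\chi e_\sigma).
\]
Thus $Z=p_\sigma+\chi e_\sigma-A$ solves $\Dup_\sigma Z=0$ for all strikes. It is bounded by $CK$. It vanishes for small $T$, where $\sigma=\hat\sigma$ and $\chi=0$. Uniqueness for the Cauchy problem in the variable $\log K$ gives $Z=0$. On $\Rec$, this means that $P_\sigma=A$.
\end{proof}

\subsection{Calibration to a mixture of models}

Let $\sigma_1,\dots,\sigma_n$ now denote smooth volatilities that coincide outside a compact subset of $\{t>0,\ x>0\}$. Suppose that the regime $i$ is drawn with probability $\mu_i$, and is announced just after time $0$. This is an arbitrage-free stochastic volatility model, which we call a {\em mixture}. Its American Put prices are $\sum_i\mu_iP_{\sigma_i}$.

\begin{corollary}\label{gyongy}
Fix the $\sigma_i$, the $\mu_i$, a compact set $\mathcal K\subset(0,\infty)^2$ and a number $\vartheta<1$. There is $r_0>0$ such that, for $0<r\le r_0$ and $0\le\delta\le\vartheta r$, some volatility $\sigma$ satisfying $\HN$ for some $N$ gives $P_\sigma=\sum_i\mu_iP_{\sigma_i}$ on $\mathcal K$.
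\end{corollary}

\begin{proof}
Choose $\bT$ and $\Rec$ so that $\Rec$ contains $\mathcal K$. In this proof, the constants and $\gamma$ may depend on all the derivatives of the $\sigma_i$.

We first show that $\|\partial_Te_{\sigma_i}\|_\Lip\to0$ as $r\to0$. The function $\partial_Tp$ solves $L\partial_Tp=0$ and is $\mathcal O(r)$ on $Q$. So Lemma \ref{extension} applies to the second formula in \eqref{rep2}, with $\omega=\rho^\gamma/\sqrt s$. Let $\tilde a$ be the translate of $a$ by a vector of length $\eta$. Then $a-\tilde a$ and its first two derivatives are bounded by $C\eta$. In Duhamel's formula $h-\tilde h=\iint\pi\,(a-\tilde a)\Gamma\tilde h$, integrate twice by parts in space on the second half of $[t,T]$. For smooth coefficients, the derivatives of $\pi$ in the forward variable also satisfy \eqref{gauss} \cite{Fr}. We get $|h-\tilde h|\le C\eta s^{-1/2}e^{-c(y-k)^2/s}$. By \eqref{dupire} and Lemma \ref{euro}, $|\partial_Tp-\partial_T\tilde p|\le C\eta\omega$ on $Q$. Steps 1 and 4 of the proof of Proposition \ref{key} now apply to $\partial_Te$, and give the claim.

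By \eqref{De},
\[
aK^2\partial^2_{KK}e_\sigma=\partial_Te_\sigma+aK^2B_\sigma-(r-\delta)K\partial_Kp_\sigma-\delta p_\sigma ,
\]
so $\|\partial^2_{KK}e_{\sigma_i}\|_\Lip\to0$ as well. Define
\[
A=\sum_i\mu_i(p_{\sigma_i}+\chi e_{\sigma_i}),\qquad
\hat a=\frac{\partial_TA+(r-\delta)K\partial_KA+\delta A}{K^2\partial^2_{KK}A}.
\]
Without the terms $\chi e_{\sigma_i}$, the function $\hat a$ would be a convex combination of the $a_i$. Its weights are smooth on the compact set where the $a_i$ differ, uniformly in $r\le1$. The terms $\chi e_{\sigma_i}$ change it only on $\Rec'$, by a function whose norm $\|\cdot\|_\Lip$ tends to $0$. Hence $\hat\sigma$ and $A$ satisfy the bounds required in Theorem \ref{main}, with $N$ independent of small $r$. Finally, $A=p_{\hat\sigma}$ by uniqueness for Dupire's equation, and Theorem \ref{main} applies.
\end{proof}

\section{Four put prices that no local volatility reproduces}\label{Sec_nogo}

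For European prices, Corollary \ref{gyongy} holds for all rates by Gy\"ongy's theorem. We now show that the American statement fails at every positive rate. In this section, we only assume that $r>0$ and $0\le\delta\le r$. A local volatility is any Borel function that lies between two positive constants, and these constants are arbitrary.

\begin{theorem}[Non-existence]\label{nogo}
Let $0<T_1<T_2$, with $rT_1\le1/20$. Set $\beta=e^{-rT_1}$, and consider the out-of-the-money strikes $K_1=(1-\beta)x_0$ and $K_2=(1-\beta/2)x_0$. There is a mixture of two equally likely smooth regimes whose American Put prices $A$ satisfy
\[
\max_{i,j\in\{1,2\}}\big|P_\sigma(T_i,K_j)-A(T_i,K_j)\big|\ge\frac{(1-e^{-rT_1})\,x_0}{40}
\]
for every local volatility $\sigma$.
\end{theorem}

The holder of an American option benefits from news about the future volatility. This idea comes from the work of Hobson and Neuberger \cite{HN} on price bounds given European prices. In a local volatility model, no news arrives unless the stock moves. We turn this into an inequality between four American prices, and we then violate it. Let $\Delta=K_2-K_1$, and notice that $\Delta\ge K_1$.

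\begin{lemma}\label{ineq}
For a local volatility $\sigma$, let $P_{ij}=P_\sigma(T_i,K_j)$ and $\mu=(1-\beta)K_1+P_{11}/\beta$. Then
\[
P_{22}\le\mu+\max\big\{\Delta,\ P_{21}+\beta\Delta+(\Delta-P_{12})+\mu\big\}.
\]
\end{lemma}

\begin{lemma}\label{limit}
There are mixtures of two equally likely smooth regimes whose prices $A(T_i,K_j)$ are arbitrarily close to
\[
A_{11}=0,\qquad A_{12}=\Delta,\qquad A_{21}=\frac{\beta K_1}2,\qquad A_{22}=\frac{\Delta+\beta K_2}2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nogo}]
A direct computation gives
\begin{equation}\label{gaps}
A_{22}-\Delta=A_{22}-A_{21}-\beta\Delta=\beta K_1/4 .
\end{equation}
Suppose that $|P_{ij}-A_{ij}|\le\eta$ for all $i,j$. Then $\mu\le(1-\beta)K_1+\eta/\beta$. Whichever term attains the maximum, Lemma \ref{ineq} gives $\beta K_1/4\le3\eta+2\mu$. Hence
\[
(3+2/\beta)\,\eta\ge\big(\beta/4-2(1-\beta)\big)K_1 .
\]
As $\beta\ge0.95$, this forces $\eta\ge K_1/38$. We conclude with Lemma \ref{limit}.
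\end{proof}

Both lemmas use the martingale $M_t=e^{-(r-\delta)t}S_t$. Since $0\le\delta\le r$, for $t\le T$ we have
\begin{equation}\label{dom}
e^{-rt}(K-S_t)^+\le(K-M_t)^+\le\E\big[(K-M_T)^+\,\big|\,\mathcal F_t\big].
\end{equation}

\begin{proof}[Proof of Lemma \ref{ineq}]
Write $M=M_{T_1}$. Let $v_j(x)$ be the value at time $T_1$ of the Put $(T_2,K_j)$ when $M=x$, discounted to time $0$. Clearly $0\le v_1\le K_1$ and $v_2\le v_1+\beta\Delta$.

Each $v_j$ is nonincreasing and $1$-Lipschitz. This is the only place where the model matters, and it follows from Hobson's coupling \cite{Ho}. Start two independent copies of the martingale from $x<x'$, and glue them when they meet. By continuity and the strong Markov property, they keep their laws and remain ordered. The mean of their difference at any stopping time bounded by $T_2$ is $x'-x$.

Let $K_1'=e^{-(r-\delta)T_1}K_1\ge\beta K_1$. Then
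\[
\E(K_1-M)^+\le K_1-K_1'+\E(K_1'-M)^+\le(1-\beta)K_1+e^{\delta T_1}p_\sigma(T_1,K_1)\le\mu .
\]
By \eqref{dom} and dynamic programming, $P_{22}\le\E\max\{(K_2-M)^+,v_2(M)\}$. This maximum is a nonincreasing $1$-Lipschitz function of $M$, so
\begin{equation}\label{up}
P_{22}\le\mu+\max\{\Delta,\ v_1(K_1)+\beta\Delta\}.
\end{equation}
On the other hand, since $K_1\le\Delta$,
\[
v_1(K_1)-v_1(M)\le\min\{(M-K_1)^+,\Delta\}=\Delta-(K_2-M)^++(K_1-M)^+ .
\]
We have $\E v_1(M)\le P_{21}$, and $\E(K_2-M)^+\ge P_{12}$ by \eqref{dom}. Taking expectations gives $v_1(K_1)\le P_{21}+\Delta-P_{12}+\mu$. We insert this in \eqref{up}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
Let $\eta$ be small. We take smooth volatilities with values in $[\eta,\eta^{-2}]$, which we describe as functions of $(t,M_t)$.
\begin{itemize}
\item The function $\sigma_1$ equals $\eta^{-2}$ on $[2\eta,3\eta]\times[K_1+\eta,\infty)$. It equals $\eta$ when $t\notin[\eta,4\eta]$ or $M_t\le K_1$.
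\item The function $\sigma_2$ equals $\eta^{-2}$ on $[T_1+2\eta,T_1+3\eta]\times[\eta,1/\eta]$. It equals $\sigma_1$ outside $[T_1+\eta,T_1+4\eta]\times[\eta/2,2/\eta]$.
\end{itemize}

In the first regime, It\^o's formula gives $\E[((K_1-M_t)^+)^2]\le\eta^2K_1^2t$. The total variance available during $[2\eta,3\eta]$ is $\eta^{-3}$. So the event $E$ that the martingale reaches $K_1+\eta$ before time $3\eta$ has a probability tending to $1$ as $\eta\to0$. For $t\ge4\eta$, optional sampling gives
\[
\E[(M_t-K_1)^+;E]\le\eta+\E(K_1-M_t)^+ .
\]
Thus $M_t\to K_1$ in probability, uniformly in $t\in[4\eta,T_2]$. We bound the price from above by \eqref{dom}, and from below by exercising at time $4\eta$. This gives $P_{\sigma_1}(T_i,K_j)\to K_j-K_1$.

The second regime has the same prices at the maturity $T_1$. During $[T_1+2\eta,T_1+3\eta]$, the martingale leaves $[\eta,1/\eta]$ through its lower end with a probability tending to $1$. Hence $M_{T_1+4\eta}\to0$ in probability. Exercising at this time and using \eqref{dom}, we get
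\[
\beta K_j-o(1)\le P_{\sigma_2}(T_2,K_j)\le\E\max\{(K_j-M_{T_1})^+,\beta K_j\}.
\]
The right-hand side tends to $\beta K_j$, because $\Delta<\beta K_2$ by \eqref{gaps}. Averaging the two regimes gives the result.
\end{proof}

\begin{remark}
The order of the error in Theorem \ref{nogo} is optimal when $T_2$ is comparable to $T_1$. Indeed, Gy\"ongy's local volatility has the same European prices as the mixture, so its American prices are within $K(1-e^{-rT_2})$ of $A$. If in-the-money strikes are allowed, the same proof works with $K_1=x_0$ and $K_2=x_0(1-\beta/2)/(1-\beta)$. The initial drop is then unnecessary, and both regimes can be Black-Scholes models with time-dependent volatilities.
\end{remark}

\section{Conclusions and further developments}

Local volatility models can fit a whole two-parameter family of American Put prices. They do so whenever the prices pass Dupire's test with a margin that is large compared with $r\sqrt T$, and the iteration \eqref{iter} then finds the model. Unlike in the European case, absence of arbitrage is not enough. The set of the American prices of these models is not convex, and neither is its closure.

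Several questions remain. Theorem \ref{main} concerns a compact window of Put quotes with $\delta<r$, and its threshold is not explicit. Reaching the maturity $0$ and the extreme strikes would require estimates of $B_\sigma$ relative to an exponentially small density. When $\delta\ge r$, the function $f$ vanishes at the end of the exercise boundary, so Section 3 would have to be modified. Finally, the forward equation \eqref{fwd} holds for all $r>\delta$, and it shows that a smooth calibrated volatility satisfies $B_\sigma\le\partial^2_{KK}A$. It would be interesting to know whether a calibration can always be continued to longer maturities as long as this inequality remains strict.

\end{document}
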